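# Remote Gate Scheduling in Quantum Data Centers: Optimal Delay under a Memory Cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Remote gates in a quantum data center consume EPR pairs that are generated at random and expire in memory. Simulations have shown that dynamic scheduling beats static scheduling, and that lookahead can hurt when the memory cutoff is short. We introduce a *ladder* scheduler that removes the dependence of delay on circuit depth, and we prove matching lower bounds. Suppose that $N$ remote gates are limited by $B$ shared Bell-state measurement (BSM) modules, an attempt succeeds with probability $p$, and a pair survives for $T$ attempt slots. The scheduler executes every circuit in
$$\big(\ln^{(T+1)}B+O(1)\big)\frac{N}{B\ln\frac1{1-p}}+O(\log^*B)$$
slots on average, where $\ln^{(k)}$ is the $k$-fold iterated logarithm. For $T\ge1$, no adaptive policy improves the worst-case coefficient by more than an additive constant. With a cutoff of $\log^*B+O(1)$, the scheduler is within a factor $1+\varepsilon$ of optimal on every long circuit and up to $B$ times faster than dynamic scheduling. For arbitrary topologies and a given gate order, it is within a factor $3+\varepsilon$ of every adaptive policy when allowed a longer cutoff. The factor tends to $1+\varepsilon$ as capacities grow.

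## I. Introduction

Distributed quantum computing scales beyond one quantum processing unit (QPU) by connecting several through an optical network. Each remote gate then consumes an EPR pair [1]. Producing pairs is slow compared with local operations, so the orchestration of entanglement generation largely determines how long a circuit runs.

The orchestrator faces three constraints. Attempts often fail, communication qubits and BSM modules are shared, and a pair made too early expires before its gate is ready. Pouryousef et al. [2] simulated these effects in the switched architecture of [3]. They found that a dynamic scheduler, which starts a gate once its parents finish, outperforms a layer-by-layer scheduler. They also found that lookahead can increase delay at short cutoffs, and they estimated BSM requirements from peak demand.

Other schedulers use lookahead with batched generation [4] or dedicated buffers [5]. Sundaram et al. [6] split the required pairs into batches, and optimize the split by dynamic programming when the gate order is total. Yang and Gupta [7] extend batching to streams of circuits. Recently, Andreesen et al. [8] learned a policy that reduces simulated delay on two QPUs by up to 15.6% relative to first-come, first-served dispatch, in a model that also includes local gate times. To our knowledge, none of these works bounds the distance to the best adaptive policy under random outcomes and expiry.

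In this work, we prove such bounds. Our scheduler begins with few parallel attempts per gate and sharply increases their number for gates that keep failing. The ingredients have precedents. Multiplexing is known to ease memory requirements in repeaters [9], and adaptive generation policies are studied in [10], [11]. Tower-like growth of retries appears in parallel load balancing [12], and iterated-logarithm tradeoffs appear in communication complexity [13]. Our contribution is to pipeline such retries along a circuit under expiry, and to prove lower bounds against all adaptive policies.

We obtain three results.

1. When BSMs are the bottleneck, the delay is independent of circuit depth. A cutoff of $\log^*B+O(1)$ suffices for near-optimal delay on every long circuit (Theorem 1).
2. The iterated-logarithm overhead at shorter cutoffs is unavoidable (Theorem 2). Lookahead with one attempt per link needs a cutoff of order $\ln B$ (Proposition 1). This remains true if expired pairs are regenerated, as proposed in [2].
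3. In any network, the scheduler approximates every adaptive policy that follows the same gate order, given a longer cutoff (Theorem 3).

Section II describes the model and the scheduler. Section III proves the bounds and applies them to provisioning. Section IV concludes.

## II. A Quantum Data Center with Expiring Pairs

### A. Entanglement generation model

The network has $m$ QPUs and a pool of BSM modules at each switch. A *link* is a pair of QPUs, and each link has a nonempty set of admissible pools determined by the topology. QPUs and pools are the *resources*. Resource $r$ supports $c_r\ge1$ simultaneous attempts.

Time is slotted. A slot covers one switch reconfiguration and one cross-rack attempt, or 11 ms with the parameters of [2]. An attempt uses the two endpoints of its link and one admissible pool. It succeeds independently with probability $p\in(0,1)$, and its outcome is known at the end of the slot. A link may receive several attempts in one slot. We write
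$$q=1-p,\qquad \eta=\ln(1/q)\ge p .$$

A pair generated in slot $t$ can be consumed at the end of any slot from $t$ to $t+T$, where $T$ is the *cutoff*. A stored pair occupies a qubit at each end, in addition to the qubits making attempts. Our lower bounds allow unlimited storage, and our upper bounds state how much they use.

The circuit is a directed acyclic graph (DAG) with $N$ remote gates, at most $D$ of which lie on one path. As in [2], local gates take no time. We also treat the much faster intra-rack gates as local. At the end of a slot, the orchestrator may therefore execute any dependency-respecting sequence of gates whose pairs are available.

A *policy* is any rule, possibly randomized, that uses the circuit and past outcomes. Its delay $\tau$ is the slot in which the last gate executes.

The network is *BSM-limited* if all links share one pool of $B$ modules and every QPU has capacity at least $B$. The expected number of successes by time $\tau$ is then at most $pB\,\mathbb E\tau$, so every policy satisfies
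$$\mathbb E\tau\ge N/(pB).\tag{1}$$

Let $\lambda_k$ be the $k$-fold iterate of $z\mapsto\max\{1,\ln z\}$. This is the precise meaning of $\ln^{(k)}$ above. Let $\log^*z$ be the least $k$ with $\lambda_k(z)=1$. Implied constants depend only on $p$ and, where it appears, $\varepsilon$.

### B. Scheduling entanglement generation

**Static and dynamic scheduling.** Both schedulers of [2] give a gate one attempt per slot, and only after its parents have executed. Each remote gate on a longest path thus costs at least $1/p$ slots on average, and
$$\mathbb E\tau\ge D/p.\tag{2}$$

**Single-attempt lookahead.** The lookahead scheduler of [2] also serves gates in later layers, but still gives each gate one attempt at a time.

**Ladder scheduling.** A *ladder* is a sequence of positive integers $a_0,\dots,a_{\ell-1}$, called rungs. A gate that still has no pair $i$ slots after its release makes $a_i$ parallel attempts. It reaches rung $i$ with probability $S_i=q^{a_0+\dots+a_{i-1}}$. Define
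$$\kappa=\sum_{i<\ell}a_iS_i,\qquad \nu=\sum_{i<\ell}a_i^2S_i,\qquad \delta=S_\ell,\qquad a=\max_i a_i .$$
Thus $\kappa$ is the mean number of attempts and $\delta$ is the probability that all fail. For example, at $p=0.2$ the ladders $(25)$ and $(5,20)$ have the same $\delta$. The first costs 25 attempts, and the second costs fewer than 12 on average.

A *plan* divides the remote gates into blocks $G_1,\dots,G_L$ and assigns each gate an admissible pool. No gate may depend on a gate in a later block. The plan has an integer period $H$ and rates $w_r$ such that each block has at most $Hw_r$ gates using resource $r$. Let $W$ bound the block size.

> **Algorithm 1: Ladder scheduling of remote gates**
>
> 1. Start a *run*: reset the clock and renumber the unexecuted blocks $1,2,\dots$
> 2. Give each gate of block $k$ an independent release slot, uniform on $\{(k-1)H+1,\dots,kH\}$.
> 3. In slot $t$, each gate released at $t-i$, $0\le i<\ell$, that has no pair requests $a_i$ attempts.
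> 4. If the requests exceed some capacity, abort. Otherwise perform them and keep one pair for each successful gate.
> 5. At the end of slot $kH+\ell-1$, execute block $k$ if all its gates have pairs. Otherwise abort.
> 6. On an abort, discard all stored pairs and start a new run in the next slot.

An abort does not affect data qubits or executed gates. No pair is held for more than $H+\ell-2$ slots.

**Lemma 1.** *Let $x\ge1$, and let $k,j\ge0$ be integers. There are ladders with $\delta\le e^{-x}$ and $a\le\lceil x/\eta\rceil$ that satisfy, respectively,*

*(a) $\ell\le k+1$ and $\kappa\le(\lambda_k(x)+3)/\eta+3$;*

*(b) $\ell\le j+\log^*x+1$ and $\kappa\le(1+7q^j)/p$.*

*Proof.* Put $E_0=\lambda_k(x)$ and $E_{i+1}=e^{E_i}$, so that $E_k\ge x$. Put $x_0=E_0+1$ and $x_{i+1}=2^{-i}e^{x_i}$. Then $x_i\ge E_i+i+1$ by induction, since $E_{i+1}\ge e$ and
$$x_{i+1}\ge E_{i+1}\,e\,(e/2)^i\ge E_{i+1}\,e\,(1+i/3)\ge E_{i+1}+i+2 .$$
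Let $n\le k$ be the first index with $x_n\ge x$. For $i\le n$, set $a_i=\lceil\min\{x_i,x\}/\eta\rceil$. The last rung alone gives $\delta\le e^{-x}$. For $i<n$ we have $S_{i+1}\le e^{-x_i}=2^{-i}/x_{i+1}$, so
$$a_{i+1}S_{i+1}\le2^{-i}(1/\eta+1).$$
Summing and adding $a_0\le x_0/\eta+1$ proves (a).

For (b), take $k=\log^*x$, which gives $\kappa\le4/\eta+3\le7/p$. Then prepend $j$ rungs of one attempt each. These cost at most $1/p$, and the remaining rungs are reached with probability $q^j$. ∎

**Lemma 2.** *Suppose that $T\ge H+\ell-2$ and $y_r:=c_r-\kappa w_r>0$ for all $r$. Let $M\ge1$ be an integer such that*
$$\beta:=MW\delta+(MH+\ell-1)\sum_r\exp\!\Big(-\frac{y_r^2}{2(\nu w_r+ay_r/3)}\Big)<1 .$$
*Then Algorithm 1 satisfies*
$$\mathbb E\tau\le LH+\frac{(H+\ell-1)\lceil L/M\rceil}{1-\beta},\tag{3}$$
*and QPU $v$ stores at most $(2H+\ell-2)w_v$ pairs.*

*Proof.* At the start of a run, sample every release slot and every attempt outcome. Consider the ideal process that ignores capacities and never aborts. The run agrees with this process until it aborts.

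Fix a resource $r$ and a slot $t$. In the ideal process, the demand on $r$ is a sum of independent variables $X_g\in[0,a]$, one per gate. For each $i$, at most one block can release gates at $t-i$. At most $Hw_r$ of its gates use $r$, and each is on rung $i$ in slot $t$ with probability $S_i/H$. Hence $\sum_g\mathbb EX_g\le\kappa w_r$ and $\sum_g\mathbb EX_g^2\le\nu w_r$. By Bernstein's inequality, the exponential in $\beta$ bounds the probability that this demand exceeds $c_r$.

Call a run *good* if it executes at least $M$ blocks or finishes the circuit. A run is good unless a gate of its first $M$ blocks fails on every rung, or a capacity is exceeded in its first $MH+\ell-1$ slots. So each run is good with conditional probability at least $1-\beta$. There are at most $\lceil L/M\rceil$ good runs, and the expected number of runs is therefore at most $\lceil L/M\rceil/(1-\beta)$. A run that executes $k$ blocks lasts at most $kH+(H+\ell-1)$ slots. Summing over runs gives (3).

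Finally, at most $\lceil(H+\ell-1)/H\rceil$ blocks hold pairs at any time, which gives the storage bound. ∎

Since $\nu\le a\kappa$, each exponential in $\beta$ is at most
$$\exp\big(-y_r^2/(2ac_r)\big).\tag{4}$$
In a BSM-limited network, a QPU can be overloaded only if the pool is. Only the pool's term is then needed in $\beta$.

## III. Evaluation

Our evaluation is analytical. We first study BSM-limited networks and then allow arbitrary resource limits.

### A. Impact of ladder scheduling on execution delay

**Theorem 1.** *Consider any circuit in a BSM-limited network.*

*(a) For all sufficiently large $B$ and every $T\ge0$, the ladder scheduler achieves*
$$\mathbb E\tau\le\big(\lambda_{T+1}(B)+O(1)\big)\frac{N}{\eta B}+O(\log^*B).$$

*(b) For every $\varepsilon\in(0,1)$ and every $B$, a cutoff of $\log^*B+O(1)$ suffices for*
$$\mathbb E\tau\le(1+\varepsilon)\frac{N}{pB}+O(1+\log^*B).$$

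*In both cases a QPU stores $O(B(1+\log^*B))$ pairs.*

*Proof.* Cut any topological order into blocks of $w$ gates, with $w$ chosen below. Take $H=1$, so that $L\le N/w+1$. When $\beta\le1/2$, (3) gives
$$\mathbb E\tau\le(1+2\ell/M)L+2\ell.\tag{5}$$
In both parts we will have $B-\kappa w\ge B^{2/3}$, $a=O(\ln B)$ and $M+\ell=O(\ln^2B)$. By (4), the second term of $\beta$ is then $o(1)$.

(a) Put $\lambda=\lambda_{T+1}(B)$ and $k=\min\{T,\log^*B\}$, so that $\lambda_{k+1}(B)=\lambda$. Use Lemma 1(a) with $x=\ln(8(k+1)\eta B)$.

If $k=0$, then $\lambda_k(x)=x=\lambda+O(1)$. If $k\ge1$, then $x\le2\ln B$ for large $B$. The map $z\mapsto\max\{1,\ln z\}$ is nondecreasing and 1-Lipschitz on $[1,\infty)$, so $\lambda_k(x)\le\lambda+\ln2$. In both cases $\kappa\le(\lambda+A)/\eta$ for a constant $A>0$. Choose
$$w=\Big\lfloor\frac{\eta(B-B^{2/3})}{\lambda+A}\Big\rfloor,\qquad M=\lceil(k+1)\lambda\rceil .$$
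Then $Mw\le2(k+1)\eta B$, so $Mw\delta\le1/4$ and $\beta\le1/2$. Also $\ell/M\le1/\lambda$. By (5), the coefficient of $N/(\eta B)$ is at most
$$(1+2/\lambda)(\lambda+A)\big(1+O(B^{-1/3})\big)=\lambda+O(1).$$

(b) First let $B\ge B_0$, for a large constant $B_0$. Use Lemma 1(b) with $x=2\ln B$ and $j=\lceil\eta^{-1}\ln(8/\varepsilon)\rceil$. Then $\ell-1\le\log^*B+j$ and $\kappa\le(1+7\varepsilon/8)/p$. Choose
$$w=\Big\lfloor\frac{p(B-B^{2/3})}{1+7\varepsilon/8}\Big\rfloor,\qquad M=\lceil\ln B\rceil .$$
Both $\beta$ and $\ell/M$ tend to zero as $B$ grows, so (5) gives the claim.

If $B<B_0$, treat $s=\lceil B_0/B\rceil$ consecutive slots as one slot with $sB$ modules. This multiplies the required cutoff and the additive term by a constant.

In both parts, Lemma 2 bounds the storage by $\ell w$. ∎

By (1), part (b) is near-optimal for each individual circuit with $N\gg B(1+\log^*B)$. This comparison includes policies that reorder gates and have perfect memories. By (2), the ladder scheduler is faster than dynamic scheduling by a factor of at least about $DB/N$. For a chain of dependent gates, this factor is $B$.

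### B. Limits of lookahead with a memory cutoff

We now show that the overhead in Theorem 1(a) is necessary.

**The tour circuit.** Let $m\ge3$ be the least odd integer such that $K=\binom m2\ge(2T+1)B$. Place one data qubit on each of $m$ QPUs. Traverse an Euler tour of the complete graph repeatedly, applying one gate for each edge, until there are $N$ gates. Consecutive gates share a qubit, so the DAG is a chain. The tour orders the $K$ links cyclically, and we call an interval of this order an *arc*.

Gates executed within $T+1$ consecutive slots use pairs from $2T+1$ slots. There are at most $(2T+1)B\le K$ such gates, so they lie on distinct links. In particular, the gates executed in one slot occupy an arc.

**Theorem 2.** *Let $B$ be sufficiently large. On the tour circuit, every policy that makes at most $B$ attempts per slot satisfies*
$$\mathbb E\tau\ge\big(\lambda_{T+1}(B)-4\big)\frac N{\eta B}\qquad\text{if }T\ge1,$$
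$$\mathbb E\tau\ge\big(\ln B-2\ln\ln B-O(1)\big)\frac N{\eta B}\qquad\text{if }T=0.$$

The idea is that cheap successes are interleaved with failures. Those failures must be repaired in less time before the successful pairs can be used.

Assume $\mathbb E\tau<\infty$. For a gate $g$, let $t(g)$ be its execution slot. Let $f(g)$ be the first slot in $[t(g)-T,\,t(g)]$ with a success on its link. Define the *lag* of $g$ as $t(g)-f(g)\in\{0,\dots,T\}$. Define its *weight* $\omega(g)$ as $\eta$ times the number of attempts on its link in slot $f(g)$.

Two gates with the same $f(g)$ execute within $T+1$ consecutive slots, so they lie on different links. Hence no attempt is counted twice, and
$$\sum_g\omega(g)\le\eta B\tau.\tag{6}$$
Let $v_k$ be the expected number of gates with lag $k$, so that $\sum_kv_k=N$. Put $\Gamma=4(1+\ln B)\,\mathbb E\tau$.

**Lemma 3.** *For $x>0$ and $0\le k\le T$, the expected number of gates with lag $k$ and weight at most $x$ is at most*
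$$e^x\Big(2\sum_{i<k}v_i+\Gamma\Big).$$

*Proof.* Put $Z=e^x$ and fix a slot $t$. Condition on the past and on the attempts chosen for slot $t$. Call a link *eligible* if it receives between $1$ and $x/\eta$ attempts in slot $t$ and had no success in slots $t+k-T,\dots,t-1$. There are at most $B$ eligible links. They fail independently, each with probability at least $1/Z$.

Give an eligible link the score $+1$ if it has a success in slot $t$, and $-2Z$ otherwise. Other links score zero. Let $Y_t\ge0$ be the largest total score of an arc, possibly empty. For $\theta=1/(4Z)$ we have $e^\theta\le1+1.2\,\theta$, so an eligible link satisfies
$$\mathbb Ee^{\theta\cdot\text{score}}\le\Big(1-\frac1Z\Big)e^\theta+\frac{e^{-1/2}}Z\le1+\frac{0.3-(1-e^{-1/2})}Z\le1 .$$
Starting from any eligible link and going once around the cycle, the exponential of $\theta$ times the partial sum is a nonnegative supermartingale. By Ville's maximal inequality, the partial sum reaches $y>0$ with probability at most $e^{-\theta y}$. A union bound over starting links gives $\Pr(Y_t\ge y)\le\min\{1,Be^{-\theta y}\}$. Integrating shows that the conditional mean of $Y_t$ is at most $4Z(1+\ln B)$.

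Now consider the arc of gates executed in slot $t+k$. It depends on future outcomes, but its score is at most $Y_t$ in any case. Each of its gates with lag $k$ and weight at most $x$ lies on a successful eligible link. Each failed eligible link in the arc had no success in slots $t+k-T,\dots,t$, so its gate has lag less than $k$. Therefore
$$\#\{g:t(g)=t+k,\ \text{lag}=k,\ \omega(g)\le x\}\le2Z\,\#\{g:t(g)=t+k,\ \text{lag}<k\}+Y_t .$$
Sum over $1\le t\le\tau$ and take expectations. The event $\{\tau\ge t\}$ is decided before slot $t$, so the terms $Y_t$ contribute at most $Z\Gamma$. ∎

*Proof of Theorem 2.* For any $y\ge0$,
$$\omega\ge y-\int_0^y\mathbf 1[\omega\le x]\,dx .$$
Apply this to the gates of lag $k$, with a value $y_k\ge0$ in place of $y$. Lemma 3 and (6) give
$$\eta B\,\mathbb E\tau\ge\sum_{k=0}^T\Big[y_kv_k-e^{y_k}\Big(2\sum_{i<k}v_i+\Gamma\Big)\Big].$$
Choose $y_T=y$ and $y_{k-1}=y_k+2e^{y_k}$. The coefficient of each $v_i$ is then $y_i-2\sum_{k>i}e^{y_k}=y$. Since $y_0$ is the largest $y_k$,
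$$\Big(\eta B+4(T+1)(1+\ln B)e^{y_0}\Big)\mathbb E\tau\ge yN.\tag{7}$$

For $T=0$, take $y=\ln B-2\ln\ln B$. The factor on the left of (7) is $\eta B(1+O(1/\ln B))$, which gives the claim.

For $T\ge1$, put $z_k=\lambda_{k+1}(B)$. The claim is trivial unless $z_T\ge4$. In that case $z_{k-1}=e^{z_k}$ for $1\le k\le T$, and $T+1\le\log^*B$. Take $y=z_T-3$. If $y_k\le z_k-3$, then
$$y_{k-1}\le3e^{y_k}\le3e^{-3}z_{k-1}\le z_{k-1}/6\le z_{k-1}-3 .$$
By downward induction, $y_0\le z_0/6$, so $e^{y_0}\le B^{1/6}$. The factor on the left of (7) is thus $\eta B(1+O(B^{-1/2}))$. Since $z_T\le\ln B$, the claim follows for large $B$. ∎

A worst-case delay of $O(N/(pB))$ therefore requires $\lambda_{T+1}(B)=O(1)$, which means $T\ge\log^*B-O(1)$. The cutoff in Theorem 1(b) is optimal up to an additive constant. Single-attempt lookahead needs a much longer one.

**Proposition 1.** *On the tour circuit, a policy that makes at most one attempt per link per slot satisfies*
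$$\mathbb E\tau+T\ge\frac{Nq^{T+1}}{1+\ln K}.$$

*Proof.* Sample in advance one outcome for every link and every integer slot. Let $R_t$ be the length of the longest arc in which every link has a sampled success in $[t-T,t]$. At most $R_t$ gates execute in slot $t$. A union bound gives
$$\Pr(R_t\ge n)\le K(1-q^{T+1})^n\le Ke^{-nq^{T+1}},$$
so $\mathbb ER_t\le(1+\ln K)/q^{T+1}$. The event $\{\tau\ge t-T\}$ is independent of $R_t$. Taking expectations in $N\le\sum_{t\ge1}R_t\mathbf 1[\tau\ge t-T]$ proves the claim. ∎

Such a policy needs $T\ge(1-o(1))\eta^{-1}\ln B$ to come within a constant factor of (1) on long circuits. This covers the lookahead scheduler of [2] with a horizon of fewer than $K$ layers, whether or not it regenerates expired pairs.

### C. Execution delay under general resource limits

We now allow any topology and any capacities, so communication qubits may be the bottleneck. Let $c=\min_rc_r$, and let $C$ be the total number of BSM modules. Define
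$$\Lambda=\ln\big((m+C)(T+2)\big),\qquad\varphi=\begin{cases}3,&c\le7,\\ c/(c-5),&c\ge8.\end{cases}$$

**Theorem 3.** *Fix $\varepsilon\in(0,1)$. There is a cutoff*
$$T'=O\big(T+(1+\Lambda^2/c)\log^*\Lambda\big)$$
*with the following property. Given a topological order $\sigma$, one can compute in polynomial time a plan on which the ladder scheduler achieves*
$$\mathbb E\tau\le(\varphi+\varepsilon)\,\mathbb E\tau_\pi+O(T')$$
*for every policy $\pi$ with cutoff $T$ that executes gates in the order $\sigma$. The scheduler uses the same capacities $c_r$, cutoff $T'$, and $O(T'c_v)$ storage qubits at QPU $v$. For a policy $\pi$ with no restriction on its order, the bound holds for some $\sigma$.*

We first show how to pool the capacity of several slots.

**Lemma 4.** *Let $s\ge1$ be an integer. A collection of attempts that uses each resource $r$ at most $sc_r$ times can be performed in $F=\lceil\varphi s\rceil$ slots.*

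*Proof.* If $\varphi=3$, place the attempts one at a time. Each of an attempt's three resources is already full in at most $s-1$ slots, so some slot remains available.

If $c\ge8$, we use the rounding method of Beck and Fiala [14]. Assign a fraction $1/F$ of every attempt to every slot, and call a fraction *floating* while it lies in $(0,1)$. Keep each attempt's total equal to one. Keep the load of a resource in a slot fixed as long as it contains at least seven floating fractions.

If $n>0$ fractions float, these rules impose at most $n/2+3n/7<n$ linear equations on them. We can therefore move them until another one reaches $0$ or $1$, and repeat. A load that is no longer held fixed increases by less than six. Every final load is thus an integer smaller than $sc_r/F+6\le c_r+1$. ∎

*Proof of Theorem 3.* We prove the bound with the factor $(1+O(\varepsilon))\varphi$, which suffices after rescaling $\varepsilon$. Let $A\ge\max\{1/p,1/\varepsilon\}$ be a large constant. Until $A$ is fixed, implied constants do not depend on it. Set
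$$x=\sqrt A\,\Lambda,\quad s=\lceil A(1+\Lambda^2/c)\rceil,\quad h=\lceil(1+T/s)/\varepsilon\rceil,\quad J=sh+T .$$
Then $sc\ge x^2$, $J\le(1+\varepsilon)sh$ and $J=O(x^2+T)$.

*The plan.* Give resource $r$ the budget $b_r=(1+\varepsilon)pc_rJ\ge1$. Call a set of gates *feasible* if pools can be assigned to it without exceeding any budget. This is a maximum-flow test. Cut $\sigma$ greedily into maximal feasible intervals. Subsets of feasible sets are feasible, so the greedy cut has the least possible number $L(\sigma)$ of blocks.

*A lower bound on $\pi$.* Divide time into windows of $sh$ slots. The gates that $\pi$ executes in one window form an interval of its execution order. Their pairs come from a span of $J$ slots.

Given the history before that span, the number of successes using $r$ during the span is stochastically dominated by $\mathrm{Bin}(c_rJ,p)$. By Chernoff's bound, it exceeds $b_r$ with probability at most $e^{-\varepsilon^2px^2/3}$. If no budget is exceeded, the interval is one feasible block. Otherwise it splits into at most $CJ$ single gates. The expected number of extra blocks per window is therefore at most
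$$CJ(m+C)\,e^{-\varepsilon^2px^2/3}=O(x^2)\,e^{2\Lambda-\varepsilon^2px^2/3},$$
which is at most $\varepsilon$ when $A$ is large.

Window $k$ contains an execution only if $\tau_\pi>(k-1)sh-T$. This event is decided before the window's span begins. Summing over windows and using $T\le sh$, the execution order $\sigma_\pi$ of $\pi$ satisfies
$$\mathbb EL(\sigma_\pi)\le(1+\varepsilon)\Big(\frac{\mathbb E\tau_\pi}{sh}+2\Big).\tag{8}$$
If $\pi$ always follows $\sigma$, this bounds $L(\sigma)$. Otherwise, some order satisfies the bound.

*Running the plan.* Group the slots into frames of $F\le(1+\varepsilon)\varphi s$ slots. By Lemma 4, a frame acts as one slot of a network with capacities $sc_r$. Run Algorithm 1 on frames, with
$$H=\lceil(1+\varepsilon)^3J/s\rceil\le(1+O(\varepsilon))h,\qquad w_r=b_r/H .$$
Use the ladder of Lemma 1(b) with the above $x$ and the least $j$ such that $7q^j\le\varepsilon$. Then $\kappa w_r\le sc_r/(1+\varepsilon)$, so $y_r\ge\varepsilon sc_r/2$.

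Take $M=\lceil(1+\ell)/\varepsilon\rceil$. Each of $a$, $\ell$ and $M$ is $O(x)$. Also $H=O(T+1)$ and $W\le2CJ$. By (4), each exponential in $\beta$ is at most $\exp(-\varepsilon^2x^2/(8a))=e^{-\Omega(x)}$. Hence
$$\beta=O(x^3)\,e^{\Lambda-\Omega(x)},$$
which is at most $1/2$ when $A$ is large. Fix such an $A$. Then $\ell=O(\log^*\Lambda)$.

Since $(H+\ell-1)/M\le\varepsilon H$, (3) bounds the expected number of frames by $(1+2\varepsilon)LH+2(H+\ell)$. Multiplying by $F$ and applying (8) gives
$$\mathbb E\tau\le(1+O(\varepsilon))\varphi\,\mathbb E\tau_\pi+O\big(F(H+\ell)\big).$$
No pair is held for longer than $T':=F(H+\ell)=O(T+s\log^*\Lambda)$ slots. Lemma 2 gives the storage bound. ∎

### D. BSM provisioning

Theorems 1 and 2 give a provisioning rule based on the target gate rate, with no need to profile peak demand. Say that a BSM-limited network *sustains* rate $\rho$ if every circuit, on any number of QPUs, can be executed in expected time $N/\rho+o(N)$.

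**Corollary 1.** *For $T\ge1$ and large $\rho$, the least number of modules that sustains rate $\rho$ is*
$$\frac\rho\eta\big(\lambda_{T+1}(\rho)\pm O(1)\big).$$
*With a cutoff of $\log^*\rho+O(1)$, $\lceil(1+\varepsilon)\rho/p\rceil$ modules suffice. At least $\rho/p$ are always necessary.*

*Proof.* By (1), we need $B\ge\rho/p$. For $\rho\le B\le\rho^2$ and $T\ge1$, we have $0\le\lambda_{T+1}(B)-\lambda_{T+1}(\rho)\le\ln2$. Now apply Theorems 1 and 2. ∎

Lemma 2 also gives guarantees at finite sizes. Take $p=0.2$ and ample communication qubits, as in the provisioning study of [2]. Take one pool of $B=200$ modules, the peak per-switch demand reported there. Use $H=1$, $w=20$, and a ladder of three 2s followed by nine 5s. This ladder needs $T=11$, or about 120 ms.

Direct calculation gives $\kappa<6.05$, $\nu<18$ and $\delta=0.8^{51}<1.2\times10^{-5}$. The exponential in $\beta$ is below $e^{-6.34}<0.0018$, so $M=250$ gives $\beta<0.53$. By (3), every circuit satisfies
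$$\mathbb E\tau<N/18+27 .$$

For comparison, (1) shows that no policy beats $N/40$. The main benchmarks in [2] have 100 qubits, so at most 50 gates are mutually independent and $D\ge N/50$. By (2), dynamic scheduling needs at least $N/10$ slots on every such circuit, and $5N$ slots on a chain.

## IV. Conclusion

We introduced a scheduler that pipelines escalating parallel attempts along a circuit. When BSMs are the bottleneck, its delay does not depend on depth. Its worst-case overhead is optimal up to an additive constant for every positive cutoff, and a cutoff of $\log^*B+O(1)$ makes it near-optimal on every long circuit. In general networks, it approximates every adaptive policy that follows a given gate order.

The results assume a common success probability, a hard cutoff and instantaneous local gates. Theorem 2 is asymptotic in $B$ and uses order $\sqrt{(T+1)B}$ QPUs, so it does not determine the best constants for small data centers. Theorem 3 needs a longer cutoff than the policies it is compared with, and it does not find the best gate order. That task resembles unique-machine precedence scheduling, for which inapproximability results are known [15]. Removing the longer cutoff and accounting for local gate times remain open.
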